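# True Vacuum of the $SO(N)$ Nambu–Jona-Lasinio Model: Special or Regular Subgroups for All $N$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kugo and Yamatsu have listed leading-order vacua of the 4D $SO(N)$ Nambu–Jona-Lasinio model with spinor fermions, assuming Michel's conjecture and examining subgroups up to $N=26$. Vacua with different unbroken subgroups are degenerate at that order, and the true one was left undetermined. We determine it at next-to-leading order in the large-flavor expansion, for all $N$ and with no assumption on the unbroken subgroup. When the rank-$r$ tensor channel is the strongest, a determinant inequality selects a single symmetry orbit of vacua. Unless the Lagrangian has an accidental $SO(N+1)$ symmetry, the breaking is $SO(N)\to SO(r)\times SO(N-r)$, so the unbroken subgroup is special if and only if the spinor is complex. Gauge boson loops select the same vacuum. The method also resolves the known degeneracies of the $E_6$ and $SU(N)$ models, in favor of $USp(8)$ and $SO(N)$.

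## 1 Introduction

When a unified symmetry is broken by a fermion condensate, the unbroken subgroup is decided by the dynamics. Nambu–Jona-Lasinio (NJL) type models [1] allow one to calculate it, in an expansion in the inverse of the number $N_g$ of copies of the fermion.

Kugo and Sato [2] did this at leading order for an $E_6$ model. They found that vacua with unbroken $USp(8)$, $G_2$ and $SU(3)$ have the same energy, and remarked that gauge boson loops should lift the degeneracy. Kugo and Yamatsu [3] found a similar degeneracy between $SO(16)$ and $SO(10)$ in an $SU(16)$ model. Both papers also report flat directions along which the symmetry is broken completely.

In Ref. [4], Kugo and Yamatsu turned to fermions in an irreducible spinor of $SO(N)$. They assumed Michel's conjecture [5] that the minimum preserves a maximal little group, and examined candidate subgroups up to $N=26$. Besides the "addition-type" subgroups $SO(r)\times SO(N-r)$, they found "product-type" and "embedding-type" vacua of the same energy, such as $USp(4)\times USp(4)\subset SO(16)$, $G_2\subset SO(14)$ and $F_4\subset SO(26)$. They observed that breaking to special or regular subgroups is correlated with the reality type of the spinor, and left the choice among the degenerate vacua to higher orders. Special subgroups and dynamical breaking continue to be used in model building [6, 7], but we know of no later work that makes this choice in any of the three models.

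The purpose of this paper is to make it. Put $n=[N/2]$. The scalar channels of the $SO(N)$ model are the antisymmetric tensors of rank $s$ with

$$
0\le s\le n,\qquad
s\equiv\begin{cases}n \pmod 4&\text{for } N=2n,\\ n \text{ or } n+1\pmod 4&\text{for } N=2n+1,\end{cases}
\tag{1.1}
$$

and each has a coupling $G_s\ge0$. Let $N\ge5$, and let one coupling $G_r$ be supercritical and larger than the others. We show that **among all leading-order minima, the next-to-leading energy is least on exactly one symmetry orbit, where**

$$
SO(N)\ \longrightarrow\ SO(r)\times SO(N-r).
\tag{1.2}
$$

There is one qualification. If

$$
N=2n+1,\qquad r=n,\qquad G_s=G_{s-1}\ \text{ whenever both } s \text{ and } s-1 \text{ satisfy (1.1)},
\tag{1.3}
$$

then the Lagrangian is that of the $SO(N+1)$ model, and the statement holds with $(N,r)$ replaced by $(N+1,n+1)$. For $(N,r)=(5,2)$ and $(7,3)$ this condition is automatic. The qualification disappears when $SO(N)$ is gauged. For $N=3,4$ there is only one channel and nothing to select.

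The subgroup in (1.2) is special precisely when $r$ and $N-r$ are both odd, that is, when $N\equiv2\pmod4$. The correlation of Ref. [4] thus becomes the exact rule shown in Table 1.

| $N$ mod 8 | Spinor type | $r$ mod 4 | Unbroken subgroup |
|---|---|---|---|
| 0 | real | 0 | regular |
| 1 | real | 0, 1 | regular |
| 2 | complex | 1 | special |
| 3 | pseudo-real | 1, 2 | regular |
| 4 | pseudo-real | 2 | regular |
| 5 | pseudo-real | 2, 3 | regular |
| 6 | complex | 3 | special |
| 7 | real | 3, 0 | regular |

*Table 1: Type of the subgroup (1.2). For $r=0$ the symmetry is unbroken.*

Selection of a vacuum by fluctuations is an old idea, known as vacuum alignment [8, 9] and as order by disorder [10]. The selection among nematic states of spin-2 condensates [11] is a close analogue. The composite scalar determinant is the standard first correction in NJL models [12], and the matrix inequality that we use is a quantitative form of a special case of Hua's [13]. What is new is that this inequality bounds the energy of all leading-order vacua at once, and that its equality cases can be classified for every $N$.

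In Sec. 2 we set up the model. In Sec. 3 we show that the leading-order degeneracy is larger than previously listed. The energy bound is derived in Sec. 4, and its equality cases are found in Sec. 5. Gauge boson loops are treated in Sec. 6 and the $E_6$ and $SU(N)$ models in Sec. 7. Section 8 gives a summary. Throughout, subgroups are identified by their Lie algebras.

## 2 NJL-type model and spinor conventions

We use the gamma matrices of Ref. [4]. They are Hermitian and obey $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$ and $C\Gamma_aC^{-1}=(-1)^n\Gamma_a^{\rm T}$, with $C=C^\dagger=C^{-1}$. For $I\subset\{1,\dots,N\}$, the ordered product $\Gamma_I$ has rank $|I|$. Let $\mathcal P$ be the real diagonal chiral projector for even $N$, and let $\mathcal P=1$ for odd $N$.

The spinor has dimension $d=2^{[(N-1)/2]}$. To a linear combination $\omega$ of the $\Gamma_I$ we associate the $d\times d$ matrix

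$$
[\omega]:=\mathcal P\,\omega\,C ,
\tag{2.1}
$$

where $|I|\equiv n\pmod 2$ is understood for even $N$. If $\omega$ is unitary, so is $[\omega]$. The matrices $[\Gamma_I]$ and $[\Gamma_{I'}]$ agree up to a phase if $I'$ is $I$ or its complement, and are orthogonal otherwise.

The space $\mathcal S$ of complex symmetric $d\times d$ matrices splits into irreducible channels,

$$
\mathcal S=\bigoplus_s \boldsymbol R_{(s)},\qquad \boldsymbol R_{(s)}={\rm span}_{\mathbb C}\{[\Gamma_I]:|I|=s\},
\tag{2.2}
$$

with $s$ as in (1.1). The channels $\boldsymbol R_p$ and $\boldsymbol R'_q$ of Ref. [4] have $s=n-4p$ and $s=n-4q+1$. We write $P_s$ for the projector on $\boldsymbol R_{(s)}$ and $\|\cdot\|$ for the Hilbert–Schmidt norm.

With $N_g$ copies of the Weyl fermion and an auxiliary field $\Phi\in\mathcal S$, the Lagrangian is

$$
\mathcal L=\sum_{i=1}^{N_g}\Big\{\bar\psi_i\, i\bar\sigma^\mu\partial_\mu\psi_i-\tfrac12\big(\psi_i^{\rm T}\Phi^\dagger\psi_i+{\rm h.c.}\big)\Big\}
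-N_g\sum_sM_s^2\,\|P_s\Phi\|^2 ,
\tag{2.3}
$$

where $M_s^2=1/G_s$. A vanishing coupling is understood as the limit $M_s^2\to\infty$. We put $\mathsf G=\sum_sG_sP_s$ and $\mathsf M=\sum_sM_s^2P_s$. The Euclidean momenta of the fermions are restricted to $|p|\le\Lambda$, and $\int_p$ stands for $\int d^4p/(2\pi)^4$.

The effective potential is $N_gV_0+V_1+\cdots$. Its leading term, which is the potential of Ref. [4], can be written as

$$
V_0=\sum_s(M_s^2-M_r^2)\|P_s\Phi\|^2+{\rm tr}\,F(\Phi^\dagger\Phi),\qquad
F(y)=M_r^2\,y-\int_{|p|\le\Lambda}\ln\Big(1+\frac y{p^2}\Big).
\tag{2.4}
$$

The function $F$ is strictly convex. For $G_r>16\pi^2/\Lambda^2$ its minimum lies at $y=m^2>0$, where

$$
M_r^2=\int_{|p|\le\Lambda}\frac1{p^2+m^2}.
\tag{2.5}
$$

Both terms of $V_0$ are minimized by $\Phi=mU_0$ with $U_0:=[\Gamma_{1\cdots r}]$, which is the addition-type vacuum. Hence the global minima of $V_0$ are exactly the matrices $\Phi=mU$ with $U$ in

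$$
\mathcal V:=\{U\in\boldsymbol R_{(r)}: U^\dagger U=1\}.
\tag{2.6}
$$

Staying a finite distance away from these minima costs an energy of order $N_g$. As $N_g\to\infty$, the vacuum therefore approaches a point of $\mathcal V$ at which $V_1$ is least. This is the usual rule of vacuum alignment [8, 9], and we call such points the *true vacua*.

A generator $T\in\mathfrak u(d)$ acts on $\mathcal S$ by $\rho(T)\phi=T\phi+\phi T^{\rm T}$. Let $\mathfrak g\subset\mathfrak u(d)$ be the $SO(N)$ algebra, spanned by the $\mathcal P\Gamma_{ab}$. Every symmetric unitary matrix $U$ defines two involutions,

$$
J_U\phi:=U\phi^\dagger U\quad(\phi\in\mathcal S),\qquad
\theta_U T:=-UT^{\rm T}U^\dagger\quad(T\in\mathfrak u(d)).
\tag{2.7}
$$

The first is antiunitary, and the second is an orthogonal automorphism of $\mathfrak u(d)$. Using $U^{\rm T}=U$, one finds

$$
J_U\,\rho(T)\,J_U=\rho(\theta_UT),\qquad \rho(T)U=(T-\theta_UT)\,U .
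\tag{2.8}
$$

In particular, the unbroken generators are those fixed by $\theta_U$. If $U=[\omega]$ with $\omega$ unitary, then

$$
J_U[\chi]=[\omega\chi^\dagger\omega],\qquad
\theta_U(\mathcal P\Gamma_{ab})=\mathcal P\,\omega\Gamma_{ab}\,\omega^\dagger .
\tag{2.9}
$$

For $U_0$ these maps only change the signs of the $[\Gamma_I]$ and of the $\mathcal P\Gamma_{ab}$. Thus

$$
J_{U_0}\mathsf G=\mathsf G J_{U_0},\qquad \theta_{U_0}\mathfrak g=\mathfrak g ,
\tag{2.10}
$$

and the same holds on the whole $U(1)\times SO(N)$ orbit of $U_0$.

## 3 Degenerate vacua at leading order

Here we give three kinds of vacua in $\mathcal V$ that are missing from the list of Ref. [4]. They show that comparing the listed vacua with one another would not suffice to find the true one.

First, let $N\ge7$ and $r\ge2$, and put $Q=\Gamma_{r-1,r,r+1,r+2}$, so that $Q=Q^\dagger=Q^{-1}$. The element

$$
\omega=\Gamma_{1\cdots r}\,e^{-i\varphi Q}
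=\Gamma_{1\cdots r-2}\big(\cos\varphi\,\Gamma_{r-1,r}+i\sin\varphi\,\Gamma_{r+1,r+2}\big)
\tag{3.1}
$$

is unitary and of rank $r$, so $[\omega]\in\mathcal V$. For $0<\varphi<\pi/2$, the matrix $\omega\Gamma_{r,r+3}\,\omega^\dagger=-e^{-2i\varphi Q}\Gamma_{r,r+3}$ has a rank-4 part. By (2.9) and (2.10), these vacua are not on the orbit of $U_0$. A flat direction is therefore present even where Ref. [4] lists a single subgroup.

Second, let $r=3$, and let $f_{abc}$ be the structure constants, in an orthonormal basis, of any compact semisimple Lie algebra of dimension at most $N$. Take

$$
\omega\propto i\sum f_{abc}\Gamma_{abc}.
\tag{3.2}
$$

This element is Hermitian. Its square has only parts of rank 4 and 0, and the former vanishes by the Jacobi identity, as is well known [14]. After normalization it gives a point of $\mathcal V$. An example is $SO(13)\to SU(3)\times SO(5)$, with $SU(3)$ acting in its adjoint representation. So at leading order special subgroups occur for prime $N$ too.

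Third, consider $SO(3)\times SO(5)\subset SO(15)$. According to Ref. [4], the spinor splits into inequivalent parts of dimensions $24$, $64$ and $40$. There are singlets of rank 0, 4 and 7, and the rank-4 singlet has eigenvalues proportional to $(10,0,-6)$. The subgroup was discarded there because these masses are unequal. However, the eigenvalues $(a,b,c)$ of the rank-7 singlet are fixed by orthogonality to the other two singlets:

$$
24a+64b+40c=0,\qquad 240a-240c=0 .
\tag{3.3}
$$

Hence $(a,b,c)\propto(1,-1,1)$, and this product-type subgroup does give a global minimum of $V_0$ for $r=7$.

## 4 Composite scalar loops

We now calculate $V_1$ at an arbitrary point of $\mathcal V$ and bound it from below. Nothing in this section is specific to $SO(N)$.

### 4.1 Fluctuation determinant

After the fermions are integrated out, the Euclidean action per copy is, in Majorana notation,

$$
S=\int d^4x\sum_sM_s^2\|P_s\Phi\|^2-\tfrac12\ln{\rm Det}\big(\gamma\!\cdot\!\partial+{\rm Re}\,\Phi+i\gamma_5\,{\rm Im}\,\Phi\big).
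\tag{4.1}
$$

The determinant is invariant under $\Phi\to w\Phi w^{\rm T}$ for constant $w\in U(d)$. Every symmetric unitary matrix has the form $ww^{\rm T}$, so it is enough to expand the determinant about $U=1$.

Write $\Phi=m+\sigma+i\pi$ with $\sigma$ and $\pi$ real symmetric. The second-order term is one quarter of the functional trace of $\{(\gamma\cdot\partial+m)^{-1}(\sigma+i\gamma_5\pi)\}^2$. With $p'=p+q$, the Dirac traces of the numerators are $4(m^2-p\cdot p')$ for $\sigma\sigma$, $-4(m^2+p\cdot p')$ for $\pi\pi$, and zero for $\sigma\pi$. The kernels of $\sigma$ and $\pi$ are therefore $-A+B$ and $-A-B$, where

$$
A(q)=\int_p\frac{p\cdot p'}{(p^2+m^2)(p'^2+m^2)},\qquad
B(q)=\int_p\frac{m^2}{(p^2+m^2)(p'^2+m^2)} .
\tag{4.2}
$$

Both integrals run over $|p|,|p'|\le\Lambda$. They vanish for $|q|\ge2\Lambda$, and $B>0$ for $|q|<2\Lambda$.

The modes $\sigma$ and $i\pi$ are the $+1$ and $-1$ eigenvectors of $J_1$. Rotating back to a general $U$, the full kernel on $\mathcal S$, regarded as a real vector space, is

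$$
\mathsf M-A+BJ_U=(\mathsf M-A)(1+XJ_U),\qquad
X=\sum_sx_sP_s,\qquad x_s=\frac{B}{M_s^2-A}.
\tag{4.3}
$$

To see that this kernel is positive, insert

$$
p\cdot p'+m^2=\tfrac12\big\{(p^2+m^2)+(p'^2+m^2)-q^2\big\}
$$

in $A+B$. The integration region is symmetric under $p\leftrightarrow-p'$ and lies inside $|p|\le\Lambda$. The gap equation (2.5) then gives $A+B\le M_r^2-q^2B/2m^2$, and hence

$$
0\le x_s\le x_r\le\frac1{1+q^2/2m^2}<1\qquad(0<|q|<2\Lambda).
\tag{4.4}
$$

The Gaussian integral gives $\frac12\int_q\ln\det_{\mathbb R}$ of (4.3). We drop the factor $\mathsf M-A$, which does not depend on $U$, and expand the logarithm. Odd powers of $XJ_U$ are antilinear and have zero real trace. Even powers are powers of the complex-linear operator $XY$, where $Y:=J_UXJ_U$. With ${\rm Tr}$ denoting the complex trace on $\mathcal S$, we obtain

$$
V_1(U)=\frac12\int_q\ln\det(1-XY)=-\frac12\int_q\sum_{k=1}^\infty\frac1k\,{\rm Tr}\,(XY)^k .
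\tag{4.5}
$$

By (4.4), the series converges and the integrand is at worst logarithmic at $q=0$. So $V_1$ is finite.

### 4.2 Lower bound

The operators $X$ and $Y$ are Hermitian and non-negative. They have the same eigenvalues because $J_U$ is antiunitary. Hölder's inequality for traces gives

$$
{\rm Tr}\,(XY)^k\le\big({\rm Tr}\,X^{2k}\big)^{1/2}\big({\rm Tr}\,Y^{2k}\big)^{1/2}={\rm Tr}\,X^{2k}.
\tag{4.6}
$$

For $k=1$ the difference between the two sides is exactly $\frac12\|X-Y\|^2$. Substituting in (4.5), we find

$$
V_1(U)\ \ge\ V_1^{\min}+\frac14\int_q\|X-J_UXJ_U\|^2,\qquad
V_1^{\min}:=\frac12\int_q\sum_s\dim\boldsymbol R_{(s)}\,\ln(1-x_s^2).
\tag{4.7}
$$

The value $V_1^{\min}$ is independent of $U$, and (4.5) shows that it is attained when $Y=X$. For $0<|q|<2\Lambda$, the number $x_s=G_sB/(1-G_sA)$ is strictly increasing in $G_s$, so $X$ and $\mathsf G$ have the same eigenspaces. Therefore

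$$
V_1(U)=V_1^{\min}\quad\Longleftrightarrow\quad J_U\mathsf G=\mathsf GJ_U .
\tag{4.8}
$$

## 5 Selection of addition-type subgroups

By (2.10), the addition-type vacuum attains the bound (4.7). The true vacua are thus exactly the points of $\mathcal V$ that satisfy (4.8). We now show that they form a single orbit. For $r=0$ the channel is one-dimensional and there is nothing to prove, so let $r\ge1$.

### 5.1 Symmetry of the Lagrangian

Consider the symmetry algebra

$$
\mathfrak s:=\{T\in\mathfrak u(d):\rho(T)\mathsf G=\mathsf G\rho(T)\}.
\tag{5.1}
$$

In Appendix A we prove that $\mathfrak s=\mathfrak u(1)\oplus\mathfrak g$, except in the case (1.3). In that case the model is the $SO(N+1)$ model, with a unique strongest channel of rank $n+1$, and we apply the argument to that model instead.

If $J_U$ commutes with $\mathsf G$, the first relation in (2.8) shows that $\theta_U$ maps $\mathfrak s$ to itself. Being an automorphism, it also preserves $[\mathfrak s,\mathfrak s]=\mathfrak g$. Every true vacuum therefore satisfies

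$$
\theta_U\mathfrak g=\mathfrak g .
\tag{5.2}
$$

### 5.2 Uniqueness of the vacuum

We next show that, for every $N\ge5$, any $U\in\mathcal V$ satisfying (5.2) has the form

$$
U=e^{i\alpha}\,g\,U_0\,g^{\rm T},\qquad g\in Spin(N).
\tag{5.3}
$$

First, let $N\ne8$. Conjugation by $w=UU_0^\dagger$ equals $\theta_U\theta_{U_0}$. It is therefore an automorphism of $\mathfrak g$ that takes the spinor to an equivalent representation. For odd $N$ all automorphisms are inner. For even $N\neq8$ the outer ones exchange the two inequivalent spinors. So this automorphism is inner, and Schur's lemma gives $w=e^{i\alpha}g'$ with $g'\in Spin(N)$. Thus

$$
U=e^{i\alpha}[h],\qquad h=g'\,\Gamma_{1\cdots r}\in Pin(N).
\tag{5.4}
$$

The element $h$ covers a matrix $O\in O(N)$ with $\det O=(-1)^r$, and $O$ determines $h$ up to sign [15]. By (2.9), $\theta_U$ acts on $\mathfrak g\simeq\mathfrak{so}(N)$ as conjugation by $O$. Since $\theta_U^2=1$, the matrix $O^2$ commutes with $\mathfrak{so}(N)$, so $O^2=\pm1$.

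Suppose that $O^2=-1$. Then $N=2n$ and $\det O=1$. Hence $r$ is even, $n$ is even by (1.1), and $n\ge6$. In a suitable orthonormal frame $O$ rotates $n$ planes by $\pi/2$, so that

$$
h=\pm2^{-n/2}\prod_{i=1}^n(1+z_i)=\pm2^{-n/2}\sum_{E\subset\{1,\dots,n\}}z_E,\qquad z_i=\Gamma_{2i-1}\Gamma_{2i},\quad z_E=\prod_{i\in E}z_i .
$$

Because $n$ is even, $\mathcal Pz_1\cdots z_n=\epsilon\mathcal P$ with $\epsilon=\pm1$. Together with $z_i^2=-1$ this gives $[z_{E^c}]=\epsilon(-1)^{|E|}[z_E]$, and so

$$
[h]\propto\sum_E\big(1+\epsilon(-1)^{|E|}\big)[z_E].
\tag{5.5}
$$

For $\epsilon=1$ this has non-zero components of ranks 0 and 4. For $\epsilon=-1$ it has non-zero components of ranks 2 and 6. As $n\ge6$, it does not lie in a single channel, which contradicts $U\in\mathcal V$.

Therefore $O^2=1$. Then $O$ reverses some number $k$ of orthonormal vectors and fixes their orthogonal complement, so $h$ is a rotation of $\pm\Gamma_{1\cdots k}$. The condition $[h]\in\boldsymbol R_{(r)}$ forces $k=r$ or $k=N-r$. Complementary index sets give the same matrix up to a phase, and (5.3) follows.

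Second, let $N=8$, where $r=4$. Choose a spinor basis in which $\mathfrak g$ consists of all real antisymmetric $8\times8$ matrices. Then $\boldsymbol R_{(4)}$ consists of the traceless symmetric matrices. Condition (5.2) says that $UTU^{-1}$ is real for every $T\in\mathfrak g$. Since $U^*=U^{-1}$, it follows that $U^2$ commutes with $\mathfrak g$ and is a phase.

After this phase is removed, $U^2=1$, so $U$ is real, symmetric and traceless, with four eigenvalues $+1$ and four $-1$. Such matrices form one $SO(8)$ orbit. The same reasoning applies to $U_0$, so (5.3) holds here too.

This completes the proof of the result (1.2).

### 5.3 Pseudo-Nambu–Goldstone modes

At $q=0$ the kernel (4.3) equals $\mathsf M-M_r^2+B(1+J_U)$. Around $U_0$, all modes $\phi\in\boldsymbol R_{(r)}$ with $J_{U_0}\phi=-\phi$ are therefore massless at leading order. In general they outnumber the Nambu–Goldstone bosons.

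Each such mode is $\rho(T)U_0$ with $T=\frac12\phi U_0^\dagger\in\mathfrak u(d)$ and $\theta_{U_0}T=-T$. Along the curve $U=e^{\tau\rho(T)}U_0$, Eq. (2.8) gives $Y=e^{2\tau\rho(T)}Xe^{-2\tau\rho(T)}$. The derivation of (4.7) applies to any symmetric unitary $U$, so

$$
V_1(U)-V_1(U_0)\ \ge\ \tau^2\int_q\big\|\rho(T)X-X\rho(T)\big\|^2+O(\tau^3).
\tag{5.6}
$$

The coefficient is positive unless $T\in\mathfrak s$. Thus $V_1$ rises quadratically along every massless direction that is not generated by a symmetry.

## 6 Gauge boson loops

Here we gauge $SO(N)$ with $g^2N_g$ fixed and show that the gauge bosons prefer the same vacuum. The sharp cutoff must now be replaced by a gauge-invariant one. We assume that it keeps the $U(d)$ covariance of the one-loop two-point functions, that the boson kernels are positive at non-zero momenta below the cutoff, and that anomalies are absent or cancelled. The scalar analysis used only this covariance, this positivity and $B\not\equiv0$, so it is unchanged.

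In Landau gauge the gauge field does not mix with the scalars, since the mixed two-point function is proportional to $q_\mu$. At $U=1$, the $\theta_U$-even generators are real antisymmetric and couple to vector currents. The odd generators couple to axial currents. By $U(d)$ covariance, the even and odd parts of a transverse gauge field have inverse propagators $D_V(q)>0$ and $D_A(q)>0$ that do not depend on $U$. Their difference is the dynamically generated mass term and is non-zero.

Let $T_\alpha$ be an orthonormal basis of $\mathfrak g$, and put $K_{\alpha\beta}={\rm tr}\,(T_\alpha^\dagger\,\theta_UT_\beta)$. This matrix is the compression of an orthogonal involution to $\mathfrak g$. Its eigenvalues $\kappa_\alpha$ thus lie in $[-1,1]$, and they are all $\pm1$ precisely when (5.2) holds. The gauge boson contribution to the energy is

$$
V_1^{\rm gauge}(U)=\frac32\int_q\sum_\alpha\ln\Big(\frac{1+\kappa_\alpha}2D_V+\frac{1-\kappa_\alpha}2D_A\Big).
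\tag{6.1}
$$

Let $c_r$ be the value of the Casimir operator $-\sum_\alpha\rho(T_\alpha)^2$ on $\boldsymbol R_{(r)}$. The second relation in (2.8) gives the sum rule

$$
2\sum_\alpha(1-\kappa_\alpha)=\sum_\alpha\|\rho(T_\alpha)U\|^2=c_r\,d\qquad(U\in\mathcal V).
\tag{6.2}
$$

The trace of the gauge boson mass matrix is thus the same on all of $\mathcal V$, and the usual order-$g^2$ criterion [9] cannot distinguish the vacua. The full logarithm can, because it is strictly concave:

$$
V_1^{\rm gauge}(U)\ \ge\ \frac32\int_q\sum_\alpha\Big(\frac{1+\kappa_\alpha}2\ln D_V+\frac{1-\kappa_\alpha}2\ln D_A\Big).
\tag{6.3}
$$

The right-hand side is constant on $\mathcal V$ by (6.2). Equality holds exactly when all $\kappa_\alpha=\pm1$, which by Sec. 5.2 means exactly on the orbit (5.3).

The scalar and gauge contributions are therefore minimized together, whatever their relative size. Since (6.3) does not use Appendix A, the gauged model obeys (1.2) in the case (1.3) as well.

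## 7 $E_6$ and $SU(N)$ models

The same method applies to the $E_6$ model with a $\mathbf{27}$ fermion [2], and to the $SU(N)$ model ($N\ge5$) with a rank-2 antisymmetric fermion [3]. Each has two channels, of different dimensions. The degeneracy arises when the larger channel has the stronger coupling, and we consider that case. Now $\mathfrak g$ denotes $\mathfrak e_6$ or $\mathfrak{su}(N)$.

First, choose a fermion basis in which complex conjugation acts on $\mathfrak g$ as the Chevalley involution. Then $U_0=1$ is the $USp(8)$ or $SO(N)$ vacuum, which lies in the larger channel [2, 3]. Since $\theta_{U_0}\mathfrak g=\mathfrak g$, Eq. (2.8) shows that $J_{U_0}$ permutes the channels. It preserves dimensions, so it fixes both. Hence $U_0$ attains the bound (4.7), and every true vacuum satisfies (4.8).

Second, in both models $\mathfrak u(d)$ is the sum of $\mathfrak u(1)$, $\mathfrak g$ and one further irreducible representation, which for $E_6$ is the $\mathbf{650}$. The algebra $\mathfrak s$ cannot be all of $\mathfrak u(d)$, because $U(d)$ acts irreducibly on $\mathcal S$. So $\mathfrak s=\mathfrak u(1)\oplus\mathfrak g$, and (5.2) follows as before.

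Third, the involution $\theta_U$ of $\mathfrak g$ takes the complex fermion representation to its conjugate, so it is outer. By Cartan's classification [16], its fixed algebra is $\mathfrak{usp}(8)$ or $\mathfrak f_4$ for $E_6$, and $\mathfrak{so}(N)$ or $\mathfrak{usp}(N)$ for $SU(N)$. The sum rule (6.2) requires this algebra to have the same dimension as for $U_0$. We conclude that the true vacua have

$$
E_6\to USp(8),\qquad SU(N)\to SO(N).
\tag{7.1}
$$

The $G_2$ and $SU(3)$ vacua of $E_6$, the $SO(10)$ vacuum of $SU(16)$, and the completely broken vacua connecting them all have strictly higher energy. By (6.3), gauge boson loops give the same answer.

## 8 Summary and discussions

We have found the true vacuum of the $SO(N)$ spinor NJL model for every $N$ and every choice of a single strongest channel. It is unique up to symmetry and of addition type. Apart from the accidental symmetry (1.3), the breaking pattern does not depend on the weaker couplings or on $m/\Lambda$. Michel's conjecture was not used.

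Table 2 shows how the degenerate entries of Ref. [4] are resolved. The splittings can also be calculated, and Appendix B gives the exact one for $G_2\subset SO(14)$.

| $N$ | $r$ | True vacuum | Vacua of Ref. [4] with higher energy |
|---|---|---|---|
| 9 | 4 | $SO(4)\times SO(5)$ | $SO(3)\times SO(3)$ |
| 14 | 3 | $SO(3)\times SO(11)$ | $G_2$ |
| 15 | 3, 7 | $SO(r)\times SO(15-r)$ | $SO(6)$ |
| 16 | 4 | $SO(4)\times SO(12)$ | $USp(4)\times USp(4)$ |
| 20 | 6 | $SO(6)\times SO(14)$ | $SO(6)$ |
| 21 | 3, 7, 10 | $SO(r)\times SO(21-r)$ | $SO(7)$, $USp(6)$ |
| 24 | 8, 12 | $SO(r)\times SO(24-r)$ | $SU(5)$ |
| 26 | 9 | $SO(9)\times SO(17)$ | $F_4$ |

*Table 2: Resolution of the degeneracies listed in Ref. [4], for couplings outside (1.3).*

Breaking to special subgroups survives the correction for all complex spinors, and for the complex representations in (7.1). The special subgroups that appear at leading order for real and pseudo-real spinors do not survive it.

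These are statements about the $1/N_g$ expansion at fixed $N$, whose first term is the potential used in Refs. [2–4]. We make no claim about the exact theory at $N_g=1$. We have also not classified the vacua on the phase boundaries where the two strongest couplings coincide, although (4.7) and (4.8) remain valid there.

## Appendix A Symmetry algebra of the four-fermion interaction

We determine the algebra $\mathfrak s$ of (5.1) for $N\ge5$ and $1\le r\le n$.

Under $SO(N)$, the complex $d\times d$ matrices split into inequivalent irreducible pieces, spanned by the $\mathcal P\Gamma_{I'}$ with $|I'|=2t$. Here $0\le2t\le n$ for $N=2n$, and $0\le t\le n$ for $N=2n+1$. The complexification of $\mathfrak s$ is $SO(N)$-invariant, so it is a sum of some of these pieces. The pieces $t=0,1$ give $\mathfrak u(1)\oplus\mathfrak g$.

Every element of $\mathfrak s$ preserves $\boldsymbol R_{(r)}$, the top eigenspace of $\mathsf G$. Let $t\ge2$, $|I|=r$ and $|I\cap I'|=j$. From $C\Gamma_{I'}^{\rm T}=(-1)^t\Gamma_{I'}C$ and $\Gamma_I\Gamma_{I'}=(-1)^j\Gamma_{I'}\Gamma_I$ we get

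$$
\rho(\mathcal P\Gamma_{I'})[\Gamma_I]=\big(1+(-1)^{t+j}\big)[\Gamma_{I'}\Gamma_I].
\tag{A.1}
$$

The product has rank $r'=r+2t-2j$. Index sets with overlap $j$ exist when

$$
0\le j\le\min(r,2t),\qquad r+2t-j\le N .
\tag{A.2}
$$

The piece $t$ is therefore excluded if some $j\equiv t\pmod2$ satisfies (A.2) with $r'\ne r$ and $r'\neq N-r$. For odd $N$, the inequality $r'\ne N-r$ holds automatically by parity. There are three cases.

1. If $r\ge t+2$, take $j=t+2$. Then (A.2) holds and $r'=r-4<r\le N-r$.

2. If $r\le t-3$, take $j\in\{r-1,r\}$ with $j\equiv t\pmod 2$. Then $r+2t-j\le2t+1\le N$ and $r'>r$. For $N=2n$ we also have $r'\le 2t+2-r\le n+2-r<N-r$.

3. If $t-2\le r\le t+1$, take $j=t-2$, so that $r'=r+4$. Condition (A.2) becomes $r+t+2\le N$. For $N=2n$ it holds because $t+2\le2t\le n$, and $r'\ne N-r$ because $N-2r$ is a multiple of 8. For $N=2n+1$ it holds unless $r=t=n$.

The only possible extra piece is thus $t=n$, for $N=2n+1$ and $r=n$. By duality it is spanned by the $\Gamma_a$. The $i\Gamma_a$ and $\Gamma_{ab}$ together generate $SO(N+1)$ in an irreducible spinor representation.

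The self-dual channel of $SO(N+1)$ restricts to $\boldsymbol R_{(n)}$. Its channel of rank $s$ with $1\le s\le n$ restricts to $\boldsymbol R_{(s)}\oplus\boldsymbol R_{(s-1)}$, and its singlet channel, if present, restricts to $\boldsymbol R_{(0)}$. By Schur's lemma, $\mathsf G$ commutes with $SO(N+1)$ exactly when it is constant on each of these channels. This is condition (1.3).

## Appendix B Energy of the $G_2$ vacuum of $SO(14)$

For $N=14$ the channels have ranks 3 and 7. Let $r=3$, and let $U=[\omega]$ be the $G_2$ vacuum, with $\omega$ as in (3.2) and $\omega^2=1$. For $Z$ of rank 3, let $LZ$ be the rank-3 part of $\omega Z\omega$. Since $\omega Z\omega$ has no part of rank 11, Eq. (2.9) shows that $P_3J_UP_3J_UP_3$ has the same eigenvalues on $\boldsymbol R_{(3)}$ as $L^2$.

Under $G_2$, the tensors of rank 2 and 3 decompose as

$$
\mathbf{91}=\mathbf{14}\oplus\mathbf{77},\qquad
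\mathbf{364}=\mathbf 1\oplus\mathbf{77}\oplus\mathbf{27}\oplus\mathbf{77}'\oplus\mathbf{182}.
\tag{B.1}
$$

The last three pieces have Casimir values $C_2=7/6$, $5/2$ and $3$, in units where $C_2(\mathbf{14})=1$. On each piece of the $\mathbf{364}$, the operator $L$ is a number,

$$
\lambda=-1+\frac{\|\{\omega,Z\}\|^2}{2\|Z\|^2}.
\tag{B.2}
$$

On the singlet, $\lambda=1$. For $Z$ orthogonal to $\omega$ we have $\{\omega,Z\}=\partial Z$, where $\partial$ is the Lie algebra coboundary operator, normalized by $\partial\Gamma_a=\{\omega,\Gamma_a\}$. It satisfies $\partial^2=0$ and Koszul's identity $\partial^\dagger\partial+\partial\partial^\dagger=c\,C_2$ [14, 17]. With the norm scaled so that $\|\Gamma_I\|=1$, we have $\sum_a\|\{\omega,\Gamma_a\}\|^2=12$, and hence $c=6/7$.

The $\mathbf{77}$ in the $\mathbf{364}$ is the image under $\partial$ of the $\mathbf{77}$ in the $\mathbf{91}$, so it has $\lambda=-1$. The last three pieces do not occur in the $\mathbf{91}$ and are annihilated by $\partial^\dagger$. For them $\lambda=-1+\frac37C_2$, that is,

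$$
\lambda_{\mathbf{27}}=-\tfrac12,\qquad\lambda_{\mathbf{77}'}=\tfrac1{14},\qquad\lambda_{\mathbf{182}}=\tfrac27 .
\tag{B.3}
$$

As a check, the trace of $L$ is an $SO(14)$-invariant quadratic form in $\omega$, so it must be the same as for $\omega=i\Gamma_{123}$. There it equals $1-33+165-165=-32$. The values above give $1-77-\frac{27}2+\frac{11}2+52=-32$.

Each eigenvalue with $\lambda^2<1$ corresponds to a two-dimensional subspace invariant under the projectors $P_3$ and $J_UP_3J_U$. On this subspace

$$
\det(1-XY)=(1-x_3^2)(1-x_7^2)\big\{1+(1-\lambda^2)\zeta\big\},\qquad
\zeta=\frac{(x_3-x_7)^2}{(1-x_3^2)(1-x_7^2)} .
$$

On the orthogonal complement of all these subspaces, $X=Y$. Equation (4.5) then gives

$$
V_1\big|_{G_2}-V_1\big|_{SO(3)\times SO(11)}
=\frac12\int_q\Big\{27\ln\big(1+\tfrac34\zeta\big)+77\ln\big(1+\tfrac{195}{196}\zeta\big)+182\ln\big(1+\tfrac{45}{49}\zeta\big)\Big\}>0 .
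\tag{B.4}
$$

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122** (1961) 345.

[2] T. Kugo and J. Sato, "Dynamical symmetry breaking in an $E_6$ GUT model," Prog. Theor. Phys. **91** (1994) 1217, arXiv:hep-ph/9402357.

[3] T. Kugo and N. Yamatsu, "Is symmetry breaking into special subgroup special?," PTEP **2019** (2019) 073B06, arXiv:1904.06857.

[4] T. Kugo and N. Yamatsu, "Dynamical breaking to special or regular subgroups in $SO(N)$ Nambu–Jona-Lasinio model," PTEP **2020** (2020) 023B09, arXiv:1911.09834.

[5] L. Michel, Rev. Mod. Phys. **52** (1980) 617.

[6] Y. Hamada and N. Yamatsu, "A simple solution to the monopole problem: $SU(5)$ GUT with symmetry breaking into special subgroup," arXiv:2606.12874.

[7] I. Masina and M. Quirós, "Gauge coupling unification and doublet-triplet splitting via GUT dynamical breaking," arXiv:2604.05509.

[8] R. Dashen, Phys. Rev. D **3** (1971) 1879; S. Weinberg, Phys. Rev. Lett. **29** (1972) 1698; Phys. Rev. D **13** (1976) 974.

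[9] M. E. Peskin, Nucl. Phys. B **175** (1980) 197; J. Preskill, Nucl. Phys. B **177** (1981) 21.

[10] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Physique **41** (1980) 1263; C. L. Henley, Phys. Rev. Lett. **62** (1989) 2056.

[11] J. L. Song, G. W. Semenoff and F. Zhou, Phys. Rev. Lett. **98** (2007) 160408, arXiv:cond-mat/0702052; A. M. Turner, R. Barnett, E. Demler and A. Vishwanath, Phys. Rev. Lett. **98** (2007) 190404.

[12] E. N. Nikolov, W. Broniowski, C. V. Christov, G. Ripka and K. Goeke, "Meson loops in the Nambu–Jona-Lasinio model," Nucl. Phys. A **608** (1996) 411, arXiv:hep-ph/9602274.

[13] L.-K. Hua, "Inequalities involving determinants," Acta Math. Sinica **5** (1955) 463.

[14] B. Kostant, Adv. Math. **125** (1997) 275.

[15] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry* (Princeton University Press, 1989), Chap. I.

[16] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces* (Academic Press, 1978), Chap. X.

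[17] J.-L. Koszul, Bull. Soc. Math. France **78** (1950) 65.
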